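\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm,slashed}
\usepackage{hyperref}
\usepackage[numbers,sort&compress]{natbib}
\def\nn{\nonumber}
\def\xh{\hat{x}}
\def\zh{\hat{z}}
\def\xb{\bar{x}}
\def\as{\alpha_s}
\def\n{\bm{n}}
\def\e{\bm{e}}
\def\cC{{\cal C}}
\def\cK{{\cal K}}
\def\cG{{\cal G}}
\def\Im{\mathrm{Im}}

\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf T-odd spin asymmetries in semi-inclusive DIS:\\[2mm]
heavy-quark masses and the matching to TMD factorization}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{12mm}
\begin{center}{\large\bf Abstract}\end{center}
We derive the T-odd structure functions $F_{UL}^{\sin\phi_h}$, $F_{UL}^{\sin2\phi_h}$ and $F_{LU}^{\sin\phi_h}$ of semi-inclusive deep-inelastic scattering at ${\cal O}(\as^2)$ with their exact dependence on heavy-quark masses. The known results follow as the massless limit. Unlike its massless counterpart, the $\sin2\phi_h$ asymmetry of heavy quarks survives for real photons. We then calculate the $\sin\phi_h$ structure functions at low transverse momentum $q_T$ a second time, from transverse-momentum dependent (TMD) factorization at next-to-leading power. The two calculations agree in all partonic channels, including logarithms, constants and the dependence on $m/q_T$. This settles, at lowest order, the question of whether the collinear and TMD descriptions of these asymmetries match quantitatively. It also explains the apparent transversity splitting function and the off-diagonal logarithm found earlier in the low-$q_T$ limit.
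\end{titlepage}

\section{Introduction}

Single-spin asymmetries in semi-inclusive deep-inelastic scattering (SIDIS) arise from the interference of amplitudes with different phases. They are called T-odd because they change sign when momenta and spins are reversed. At large transverse momentum the phases come from absorptive parts of loop graphs, and the asymmetries can be calculated in collinear factorization. This was done for polarized leptons in Refs.~\cite{HHK,AG,KMM}, and for longitudinally polarized protons by Abele, Aicher, Piacenza, Sch\"afer and Vogelsang~\cite{Abele}. The latter results have been confirmed in Ref.~\cite{Benic}, and the Drell--Yan analogue has been revisited in Ref.~\cite{Lyub}. All these calculations are of order $\as^2$ and treat the quarks as massless. Masses have been retained for T-odd observables in other reactions~\cite{DG,BDS,HMY}, and for T-even observables in DIS~\cite{Laenen,Hekhorn}.

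Ref.~\cite{Abele} also studied the limit of low transverse momentum $q_T$. There $F_{UL}^{\sin\phi_h}$ behaves as $1/(Qq_T)$, the power expected from transverse-momentum dependent (TMD) distributions~\cite{BBDM}. Whether the coefficients of this power agree had to be left open. Two features of the limit were puzzling: the quark channel appeared to contain the transversity splitting function, and the gluon channel contained a logarithm of $q_T/Q$.

TMD factorization at next-to-leading power has been formulated with one-loop coefficients~\cite{VMS,EGS,RV}; see also Refs.~\cite{Gamberg,Jaarsma}. Comparisons with collinear factorization have been made at ${\cal O}(\as)$ for the T-even $\cos\phi_h$ term~\cite{BBDM,ChenMa,Bacchetta19}. Closest to our work are Refs.~\cite{XuChen,ChenChen}, which compute twist-three correlators of an unpolarized massless quark through ${\cal O}(\as^2)$. We are not aware of a comparison for a T-odd cross section. Such a comparison is of particular interest because T-odd twist-three distributions contain divergences that once cast doubt on factorization itself~\cite{GHMS}.

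This paper goes beyond the existing results in two directions. First, we obtain the ${\cal O}(\as^2)$ T-odd structure functions in closed form for arbitrary heavy-quark mass. This extends them to open charm and bottom production, where $A_{UL}$ is proportional to the gluon helicity distribution. Second, we show that TMD factorization reproduces the low-$q_T$ limit of both $\sin\phi_h$ structure functions exactly, for light and heavy quarks. This tests the imaginary part of the subleading-power hard coefficient, including its constant term, and accounts for both puzzling features.

Section~\ref{sec:xs} expresses the structure functions through helicity amplitudes. In Sec.~\ref{sec:abs} we derive the absorptive part of massive photon-gluon fusion, and Sec.~\ref{sec:res} gives the resulting coefficient functions. Their low-$q_T$ limit is taken in Sec.~\ref{sec:low} and rederived from TMD factorization in Sec.~\ref{sec:tmd}. Section~\ref{sec:pheno} addresses the size of the heavy-quark asymmetry, and we conclude in Sec.~\ref{sec:conc}. The angular integrations are carried out in the Appendix.

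\section{SIDIS cross section with heavy quarks}\label{sec:xs}

We consider $ep\to ehX$ via one-photon exchange, with the standard variables $x$, $y$, $z$, $Q^2$, $P_{h\perp}$ and $\phi_h$ of Ref.~\cite{BDGMMS}. The photon moves along $\e_z$, and the transverse momentum of the leptons points along $\e_x$. We set $q_T=P_{h\perp}/z$ and $\varepsilon=(1-y)/(1-y+y^2/2)$. For proton and lepton helicities $S_L,\lambda_e=\pm1$, the T-odd part of the cross section is
\begin{align}
\frac{d^5\sigma^{\rm odd}}{dx\,dy\,dz\,dP_{h\perp}^2\,d\phi_h}=\frac{\pi\alpha^2}{xQ^2}\frac{y}{1-\varepsilon}\Big\{&S_L\Big[\sqrt{2\varepsilon(1+\varepsilon)}\,F_{UL}^{\sin\phi_h}\sin\phi_h+\varepsilon F_{UL}^{\sin2\phi_h}\sin2\phi_h\Big]\nn\\
&+\lambda_e\sqrt{2\varepsilon(1-\varepsilon)}\,F_{LU}^{\sin\phi_h}\sin\phi_h\Big\}\,.
\end{align}
The partonic processes are $\gamma^*(q)+a(p)\to b(k_1)+c(k_2)$, where $b$ fragments. We define $\xh=Q^2/(2p\cdot q)$, $\xb=1-\xh$ and $\zh=p\cdot k_1/p\cdot q$. Parton $b$ has transverse momentum $k_T=\zh q_T$ and mass $m$. In the normalization of Ref.~\cite{Abele}, each structure function reads
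\begin{align}\label{conv}
F=\left(\frac{\as}{2\pi}\right)^2\frac{x}{Q^2z^2}\sum_{a,b}\int\frac{d\xh}{\xh}\frac{d\zh}{\zh}\,&f_a\Big(\frac{x}{\xh}\Big)\,C^{a\to b}\,D_b^h\Big(\frac{z}{\zh}\Big)\nn\\
&\times\delta\left(\frac{q_T^2}{Q^2}+\frac{m^2}{\zh^2Q^2}-\frac{\xb(1-\zh)}{\xh\zh}\right),
\end{align}
where $f_a$ is the helicity distribution for $F_{UL}$ and the unpolarized one for $F_{LU}$. For a heavy quark, $D_b^h$ is the usual non-perturbative function that rescales its momentum. Setting it to a $\delta$ function gives the quark-level cross section.

Incoming partons are massless, as in the fixed-flavor scheme and in the scheme of Ref.~\cite{SACOT}. A heavy-quark mass then enters the ${\cal O}(\as^2)$ T-odd terms only through $\gamma^*g\to Q\bar Q$. Indeed, closed quark loops with one photon and two gluons vanish by Furry's theorem, and self-energy corrections of external gluons are real. The quark-initiated coefficients of Ref.~\cite{Abele} therefore remain unchanged.

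Let $B(e)$ be the partonic amplitude for photon polarization $e$, with the Born couplings and color matrix removed. We use $\e_\pm=(\e_x\pm i\e_y)/\sqrt2$ and $e_0=(q+2\xh p)/Q$. By current conservation, $e_0$ may be replaced by $2\xh p/Q$. The lepton current is proportional to
\begin{equation}
\sqrt{\varepsilon}\,e_0+\frac12\sum_\pm\Big(\sqrt{1+\varepsilon}\pm\lambda_e\sqrt{1-\varepsilon}\Big)\,e_\pm\,.
\end{equation}
Up to a common rotation, $B(e_\lambda)={\rm e}^{i\lambda\phi_h}B_\lambda$, with $B_\lambda$ taken at $\phi_h=0$. Parity reverses all helicities together with $\phi_h$, so it suffices to give parton $a$ negative helicity. Squaring the amplitude then yields (cf.\ Ref.~\cite{DS})
\begin{align}\label{hel}
C_{UL}^{\sin\phi_h}&=\frac{{\cal N}_a}{\sqrt2}\,\Im\sum B_0^*(B_+-B_-)\,,\qquad
C_{UL}^{\sin2\phi_h}={\cal N}_a\,\Im\sum B_-^*B_+\,,\nn\\
C_{LU}^{\sin\phi_h}&=-\frac{{\cal N}_a}{\sqrt2}\,\Im\sum B_0^*(B_++B_-)\,.
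\end{align}
The sums run over final spins, and ${\cal N}_g=e_q^2/(2\as)$, ${\cal N}_q=e_q^2C_F/\as$. With the same factors, $\frac12\sum(|B_+|^2+|B_-|^2)$, $\sum|B_0|^2$ and ${\rm Re}\sum B_0^*(B_++B_-)/\sqrt2$ give $F_{UU,T}$, $F_{UU,L}$ and $F_{UU}^{\cos\phi_h}$, in agreement with the Born results in Ref.~\cite{BBDM}.

\section{Absorptive part of photon-gluon fusion}\label{sec:abs}

In the $\gamma^*g$ center-of-mass frame we write $p=\omega N$ with $N=(1,0,0,-1)$, and $k_{1,2}=E(1,\pm\beta\n)$. The polar angle of $\n$ has cosine $c$ and sine $s$. We have $E/\omega=\xb$, $\hat s=4E^2=Q^2\xb/\xh$ and $\beta c=2\zh-1$, and we abbreviate
\begin{equation}
\rho=1-\beta^2=\frac{4m^2}{\hat s}\,,\quad \Delta=1-\beta^2c^2=4\zh(1-\zh)\,,\quad M_T^2=k_T^2+m^2=\frac{\hat s\Delta}{4}\,.
\end{equation}
A gluon of negative helicity has polarization vector $e_g=e_+$. After use of the Dirac equation, the two Born graphs give
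\begin{equation}
B(e)=\frac1\Delta\,\bar u(k_1)\left[\frac{2\beta}{\omega}(\e_+\!\cdot\n)\,\slashed{e}+\frac{(1-\beta c)\,\slashed{e}_+\slashed{N}\slashed{e}-(1+\beta c)\,\slashed{e}\slashed{N}\slashed{e}_+}{2E}\right]v(k_2)\,.
\end{equation}
The second term vanishes for $e=e_+$ and for $e\propto N$. For $e=e_-$ it equals $\slashed{N}(\gamma_5-\beta c)/E$.

We now pass to two-component spinors, which we leave implicit. With the $3\times3$ matrix $V=1-(1-\sqrt\rho)\,\n\n^T$, the bilinears are
\begin{align}\label{bil}
\bar uv&=-2E\beta\,\bm\sigma\cdot\n\,,&\bar u\gamma^0v&=0\,,&\bar u\bm\gamma v&=2E\,V\bm\sigma\,,\nn\\
\bar u\gamma_5v&=2E\,,&\bar u\gamma^0\gamma_5v&=2m\,,&\bar u\bm\gamma\gamma_5v&=2iE\beta\,\bm\sigma\times\n\,.
\end{align}
Using $i\n\times\e_z-cV\e_z=2(\e_+\!\cdot\n)V\e_--\sqrt\rho\,\n$, we find
\begin{equation}
B_\lambda=2\beta\,\bm\sigma\cdot\bm T_\lambda+\delta_{\lambda,-}\,\frac{2\sqrt\rho}{\Delta}\,,
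\end{equation}
where
\begin{align}\label{born}
&\bm T_+=-2\xb\,\bm U_+\,,\qquad \bm T_0=2\sqrt{\xh\xb}\,\bm U_0\,,\qquad \bm T_-=2\xh\,\bm U_--\sqrt\rho\,\bm Z\,,\nn\\
&\bm U_\pm=\frac{\e_+\!\cdot\n}{\Delta}\,V\e_\pm\,,\qquad \bm U_0=\frac{\e_+\!\cdot\n}{\Delta}\,V\e_z\,,\qquad \bm Z=\frac{\n}{\Delta}\,.
\end{align}

Time-reversal invariance and unitarity imply that the T-odd terms come from the interference of the Born amplitude with the absorptive part of the one-loop amplitude~\cite{HHK}. The only cut passes through a color-octet $Q\bar Q$ pair, whose direction we call $\n'$. Rescattering through an $s$-channel gluon drops out by Furry's theorem. Gluon exchange in the $t$ channel has the amplitude
\begin{equation}
{\cal M}=4\pi\as\,\cC\,\frac{[\bar u\gamma^\alpha u'][\bar v'\gamma_\alpha v]}{2\beta^2E^2(1-\n\cdot\n')}\,,\qquad \cC=C_F-\frac{C_A}{2}\,.
\end{equation}
A Fierz transformation turns the numerator into
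\begin{align}
(\bar uv)(\bar u'v')^*+(\bar u\gamma_5v)(\bar u'\gamma_5v')^*&-\tfrac12(\bar u\gamma^\alpha v)(\bar u'\gamma_\alpha v')^*\nn\\
&-\tfrac12(\bar u\gamma^\alpha\gamma_5v)(\bar u'\gamma_\alpha\gamma_5v')^*\,.
\end{align}
By Eq.~\eqref{bil}, this does not mix spin singlet and triplet. The singlet occurs for only one photon helicity and so cannot contribute to Eq.~\eqref{hel}. On the triplet the numerator acts as $4E^2K$, with
\begin{equation}\label{kernel}
K(\n,\n')\,\bm T=VV'\bm T+2\beta^2\,\n\,(\n'\!\cdot\bm T)-\beta^2\,\n\times(\n'\times\bm T)\,.
\end{equation}
Primes indicate evaluation at $\n'$, and $\langle\dots\rangle$ will denote the average over $\n'$. The absorptive term $\frac i2\int d\Phi_2\,{\cal M}B$ becomes
\begin{equation}\label{cut}
\delta\bm T=\frac{i\as\cC}{2\beta}\left\langle\frac{K\,\bm T'}{1-\n\cdot\n'}\right\rangle.
\end{equation}

Since $K(\n,\n)=1+\beta^2$ is a multiple of the unit matrix, the divergence at $\n'=\n$ is a phase common to all amplitudes. Removing it leaves $\delta\bm T=-i\as\cC\,\cK\bm T/(2\beta)$, with the finite operator
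\begin{equation}\label{Kdef}
\cK\bm T=\left\langle\frac{(1+\beta^2)\,\bm T-K\,\bm T'}{1-\n\cdot\n'}\right\rangle.
\end{equation}
We thus arrive at
\begin{align}\label{master}
{\cal N}_g\,\Im\sum B_\lambda^*B_{\lambda'}&=e_q^2\,(C_A-2C_F)\,\beta\,[\bm T_\lambda,\bm T_{\lambda'}]\,,\nn\\
[\bm X,\bm Y]&\equiv\bm X^*\!\cdot\cK\bm Y-(\cK\bm X)^*\!\cdot\bm Y\,.
\end{align}
At $\phi_h=0$ these brackets are real and antisymmetric. Five of them are needed, and the Appendix shows that they are
\begin{align}\label{brackets}
[\bm U_+,\bm U_0]&=-\frac{sA_1}{2\sqrt2\,\Delta}\,,&[\bm U_-,\bm U_0]&=-\frac{sA_2}{2\sqrt2\,\Delta}\,,&[\bm U_+,\bm U_-]&=\frac{A_3}{2\Delta}\,,\nn\\
[\bm U_0,\bm Z]&=\frac{\sqrt\rho\,sA_4}{\sqrt2\,\Delta}\,,&[\bm U_+,\bm Z]&=\frac{\sqrt\rho\,A_5}{2\Delta}\,,
\end{align}
with the functions $A_i$ given below.

\section{Analytical results for massive quarks}\label{sec:res}

Combining Eqs.~\eqref{hel}, \eqref{born}, \eqref{master} and \eqref{brackets}, we obtain
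\begin{align}\label{main}
C_{UL}^{\sin\phi_h,\,g\to Q}&=e_q^2\,(C_A-2C_F)\,\frac{\xb\,Q\,k_T}{2M_T^2}\,\Big[-\xb A_1-\xh A_2+\rho A_4\Big]\,,\nn\\[1mm]
C_{LU}^{\sin\phi_h,\,g\to Q}&=e_q^2\,(C_A-2C_F)\,\frac{\xb\,Q\,k_T}{2M_T^2}\,\Big[\,\xb A_1-\xh A_2+\rho A_4\Big]\,,\nn\\[1mm]
C_{UL}^{\sin2\phi_h,\,g\to Q}&=e_q^2\,(C_A-2C_F)\,\frac{\beta\,\xb}{\Delta}\,\Big[\,2\xh A_3-\rho A_5\Big]\,.
\end{align}
By charge conjugation, the same coefficients hold for $g\to\bar Q$. The $A_i$ depend only on $\beta$ and $c$:
\begin{align}\label{Ai}
A_1&=\rho cJ_1-(4+\rho)J_2-2\rho J_3\,,\nn\\
A_2&=2\beta^2cJ_4-\rho\,(cJ_1+J_2-2J_3)\,,\nn\\
A_3&=(2-\rho s^2)J_1-2cJ_2-2\rho cJ_3-(1+c^2+\rho s^2)J_4\,,\nn\\
A_4&=(1+\beta^2c^2)J_3-J_2-2\beta^2cJ_0\,,\nn\\
A_5&=cJ_2-J_1+\beta^2s^2(cJ_3-2J_0)\,.
\end{align}
Here
\begin{align}\label{Ji}
&J_0=\frac{L_\beta}{2\beta}\,,\qquad J_1=\frac{\beta L_\beta-L_T-\beta cL_z}{2s^2}\,,\qquad J_2=\frac{\beta L_z-c\,(\beta L_\beta-L_T)}{2s^2}\,,\nn\\
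&J_3=\frac{L_z-cL_\beta}{2\beta s^2}\,,\qquad J_4=\frac{1-\rho J_0}{2}\,,
\end{align}
with the three logarithms
\begin{equation}
L_\beta=\ln\frac{1+\beta}{1-\beta}\,,\qquad L_z=\ln\frac{\zh}{1-\zh}\,,\qquad L_T=\ln\frac{M_T^2}{m^2}\,.
\end{equation}

For $m\to0$ the terms $\rho A_4$ and $\rho A_5$ vanish, while
\begin{align}
&A_1\to\frac{\ln(1-\zh)}{\zh}-\frac{\ln\zh}{1-\zh}\,,\qquad A_2\to2\zh-1\,,\nn\\
&A_3\to2\zh(1-\zh)-1-\frac{\zh\ln\zh}{1-\zh}-\frac{(1-\zh)\ln(1-\zh)}{\zh}\,.
\end{align}
Equation~\eqref{main} then reduces to the three $g\to q$ coefficient functions listed in Ref.~\cite{Abele}, signs included.

The mass terms can be tested at the opposite end of phase space. Near threshold we find, up to ${\cal O}(\beta^4)$,
\begin{equation}\label{thr}
(A_1,A_2,A_4)=-\beta^2c\left(\frac43,\,\frac53,\,\frac{17}{6}\right),\qquad (A_3,A_5)=-\beta^2s^2\left(\frac16,\,\frac52\right).
\end{equation}
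The asymmetries therefore rise as $\beta^3$. All five numbers in Eq.~\eqref{thr} also follow from the phase shifts of the non-relativistic Breit potential, as described in the Appendix.

The massless T-odd terms vanish as $Q^2\to0$, as was pointed out in Ref.~\cite{Benic}. This is no longer true for massive quarks, for which
\begin{equation}\label{photo}
C_{UL}^{\sin2\phi_h,\,g\to Q}\Big|_{Q^2=0}=-e_q^2\,(C_A-2C_F)\,\frac{\beta\rho A_5}{\Delta}\,.
\end{equation}
Equation~\eqref{born} shows why. At $\xh=0$ the amplitude $\bm T_-$ consists only of the term $-\sqrt\rho\,\bm Z$, so that without a mass there is nothing for $\bm T_+$ to interfere with.

\section{The limit of low transverse momentum}\label{sec:low}

We now take $q_T,m\ll Q$ with $m/q_T$ arbitrary. For massless partons the $\delta$ function in Eq.~\eqref{conv}, divided by $\xh\zh$, tends to~\cite{MOS}
\begin{equation}\label{deltaexp}
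\frac{\delta(1-\zh)}{(1-\xh)_+}+\frac{\delta(1-\xh)}{(1-\zh)_+}+\delta(1-\xh)\,\delta(1-\zh)\,\ln\frac{Q^2}{q_T^2}\,.
\end{equation}
In the first term the unobserved parton is collinear to the proton, and in the second it is collinear to the hadron.

The gluon coefficients contain a factor $\xb$. At leading power only the first region therefore contributes, with weight $\delta(1-\zh)/\xb$ for any $m/q_T$. In this region $\rho$ and $s^2$ are both small. With
\begin{equation}
\ell=\ln\frac{Q^2\,\xb}{M_T^2\,\xh}\,,\qquad \eta=\frac{m^2}{k_T^2}\,\ln\frac{M_T^2}{m^2}\,,
\end{equation}
Eq.~\eqref{Ji} gives $J_2\to(\ell-1+\eta)/4$, $\rho J_3\to-\eta/2$ and $J_4\to1/2$. Hence $A_1\to1-\ell$, $A_2\to1-\eta$ and $\rho A_4\to-\eta$, so that
\begin{align}\label{lowg}
C_{UL}^{\sin\phi_h,\,g\to Q}&\to e_q^2\,(C_A-2C_F)\,\frac{\xb\,Q\,k_T}{2M_T^2}\,\Big[\xb\,(\ell-\eta)-1\Big]\,,\nn\\
C_{LU}^{\sin\phi_h,\,g\to Q}&\to -e_q^2\,(C_A-2C_F)\,\frac{\xb\,Q\,k_T}{2M_T^2}\,\Big[\xb\,(\ell+\eta)+2\xh-1\Big]\,.
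\end{align}
Light quarks correspond to $\eta=0$.

For incoming quarks, the $UL$ and $LU$ coefficients of Ref.~\cite{Abele} have the same limits:
\begin{align}
\zh\to1:\quad&C^{q\to q}=e_q^2\,C_AC_F\,\xh\,\frac{Q}{q_T}\,,\label{lowq1}\\
\xh\to1:\quad&C^{q\to q}=e_q^2\,\kappa(\zh)\,\frac{Q}{q_T}\,,\qquad C^{q\to g}=-e_q^2\,\frac{1-\zh}{\zh}\,\kappa(1-\zh)\,\frac{Q}{q_T}\,,\label{lowq2}
\end{align}
where
\begin{equation}
\kappa(\zh)=C_F\,\zh\left[2C_F-(C_A-2C_F)\,\frac{\ln\zh}{1-\zh}\right].
\end{equation}
The $q\to g$ channel is power suppressed for $\zh\to1$.

Equations~\eqref{deltaexp} and \eqref{lowg}--\eqref{lowq2} constitute the complete $1/Q$ term of the collinear calculation. The $\sin2\phi_h$ structure function remains of order $1/Q^2$ also for massive quarks. It thus lies beyond the accuracy of the factorization formula to which we now turn.

\section{Matching to TMD factorization}\label{sec:tmd}

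We use the result of Refs.~\cite{VMS,EGS,RV} in the following form. Through relative order $q_T/Q$, the electromagnetic current reduces to products of fields collinear to the proton and fields collinear to the hadron. Terms with two quark fields and at most one transverse derivative carry the real coefficient $C_1(Q^2)$. Terms with an additional transverse gluon couple only to the longitudinal photon. They carry a single coefficient $C_1H(\xi)$, where $\xi$ is the gluon's share of the momentum in its sector. At one loop,
\begin{equation}\label{H}
H(\xi)=1-\frac{\as}{4\pi}\left\{C_A\frac{\ln\xi}{1-\xi}+(2C_F-C_A)\frac{\ln(1-\xi)}{\xi}\left[\ln\frac{Q^2}{\mu^2}-2+\frac12\ln(1-\xi)\right]\right\},
\end{equation}
up to a real constant in $\xi$. Outside $0<\xi<1$, both $\xi$ and $1-\xi$ carry the Feynman prescription $-i0$. The imaginary part corresponds to the coefficient $\mathbb{C}_I$ of Ref.~\cite{RV}. For massive quarks there is also a term with two quark fields and a factor $m$. Its coefficient depends only on the spacelike scale $Q^2$ and is again real. For $H=1$ one recovers the tree-level formula of Ref.~\cite{BDGMMS}.

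We work in $4-2\epsilon$ dimensions with $\overline{\rm MS}$ subtraction. Rapidity divergences are regulated by a factor $(\nu/k^+)^a$ for each unobserved parton~\cite{BB}. With this choice soft contributions are scaleless, terms in which a real gluon has zero plus momentum vanish, and graphs without loops have no phase. A T-odd term of order $\as^2$ at $q_T>0$ then requires exactly one real parton and one loop. The loop belongs either to $H$ or to the sector that emits the parton. The factor $C_1$ can be dropped.

We begin with emission along the proton direction. We set $p^+=1$, so that the unobserved parton has plus momentum $\xb$ and transverse momentum $-\bm k$, with $\bm k=k_T\e_x$. Let $\Psi=\langle k_2|W^\dagger\psi|p\rangle$, where $W$ is the Wilson line representing the struck quark. Its two projections are $\Psi_T=\frac12\gamma^-\gamma^+\Psi$ and $\Psi_L=\gamma^-\Psi$. Writing $k_\gamma=\bm k\cdot\bm\gamma$, the equation of motion reads
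\begin{equation}\label{eom}
\Psi_L=\frac{m+k_\gamma}{\xh}\,\Psi_T+\int d\xi\,\Psi_G(\xi)\,,
\end{equation}
where $\Psi_G$ is the matrix element of the quark-gluon operator. The factorization formula states that
\begin{equation}\label{fact}
B_\pm=-\bar u\,(\e_\pm\!\cdot\bm\gamma)\,\Psi_T\,,\qquad
B_0=\frac{2\xh}{Q}\,\bar u\left[\Psi_L+\int d\xi\,\big(H(\xi)-1\big)\Psi_G(\xi)\right].
\end{equation}

At tree level, $\Psi=(\slashed{p}-\slashed{k}_2+m)\,\slashed{e}_g\,w/(-2p\cdot k_2)$. Here $w=v(k_2)$ for an incoming gluon and $w=u(p)$ for an incoming quark. The gluon polarization satisfies $e_g^+=0$, and complex conjugation is understood if the gluon is outgoing. We write $\Psi_i=\Gamma_i\,w_+$ with $w_+=\frac12\gamma^-\gamma^+w$, and set $e_\gamma=\e_g\cdot\bm\gamma$. This gives
\begin{align}
g:\quad\Gamma_T&=\frac{e_\gamma(m+k_\gamma)+2\xb\,\e_g\!\cdot\bm k}{M_T^2}\,,&\Gamma_L&=-\frac{2\,(\e_g\!\cdot\bm k)(m+k_\gamma)}{M_T^2}\,,\label{treeg}\\
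q:\quad\Gamma_T&=\frac{2\xh\,\e_g\!\cdot\bm k-\xb\,k_\gamma e_\gamma}{k_T^2}\,,&\Gamma_L&=\frac{2\,(\e_g\!\cdot\bm k)\,k_\gamma}{k_T^2}-e_\gamma\,.\label{treeq}
\end{align}
In both cases Eq.~\eqref{eom} yields $\int d\xi\,\Gamma_G=-e_\gamma/\xh$. The support lies at $\xi=1/\xh$ for the incoming gluon and at $\xi=-\xb/\xh$ for the incoming quark.

We write the one-loop phases as $\Gamma_i\to\Gamma_i+i\as\cC\,\delta\Gamma_i$. The color factor is $\cC=C_F-C_A/2$ in the gluon channel and $\cC=C_A/2$ in the quark channel. The imaginary part of Eq.~\eqref{H} then contributes
\begin{equation}\label{hard}
\delta\Gamma_L^{\rm hard}=-\frac{e_\gamma}{2}\times
\begin{cases}\ln(\hat s/\mu^2)-2&\text{(gluon)}\,,\\ 1&\text{(quark)}\,.\end{cases}
\end{equation}

The only cut of $\Psi$ itself passes through the Wilson line and the unobserved parton, as in the well-known mechanism for the Sivers effect~\cite{BHS,Collins}. On this cut the exchanged gluon carries no plus momentum. It leaves $w_+$ unchanged, and for $e_g^+=0$ also the transverse polarization of an emitted gluon. The cut is the small-angle form of Eq.~\eqref{cut}:
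\begin{equation}
\delta\Gamma=\cG[\Gamma]\equiv(\pi{\rm e}^{\gamma_E}\mu^2)^\epsilon\int\frac{d^{2-2\epsilon}\bm l}{2\pi}\,\frac{\Gamma(\bm l)}{(\bm l-\bm k)^2}\,.
\end{equation}
For the functions $\{1,\,l^i,\,l^il^j\}/(\bm l^2+m^2)$ we denote the result by $\{I_0,\,k^iI_1,\,k^ik^jI_2+\delta^{ij}I_3\}$. With a Feynman parameter $t$ and ${\cal F}=(1-t)(tk_T^2+m^2)$,
\begin{align}
I_n&=\tfrac12({\rm e}^{\gamma_E}\mu^2)^\epsilon\,\Gamma(1+\epsilon)\int_0^1dt\,t^n\,{\cal F}^{-1-\epsilon}\qquad(n=0,1,2)\,,\nn\\
I_3&=\tfrac14({\rm e}^{\gamma_E}\mu^2)^\epsilon\,\Gamma(\epsilon)\int_0^1dt\,{\cal F}^{-\epsilon}\,.
\end{align}
For $\epsilon\to0$ this gives
\begin{equation}\label{Is}
I_0-I_1=\frac{L_T}{2k_T^2}\,,\qquad I_1-I_2=\frac{1-\eta}{2k_T^2}\,,\qquad I_3=\frac14\left[\frac1\epsilon+2-\eta-\ln\frac{M_T^2}{\mu^2}\right].
\end{equation}
We subtract $M_T^2I_1\Gamma_i$ from each $\delta\Gamma_i$. This is a common phase, and it contains the infrared divergence.

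In the gluon channel we are left with
\begin{equation}
\delta\Gamma_T=\frac{m\,L_T}{2k_T^2}\,e_\gamma\,,\qquad
\delta\Gamma_L^{\rm coll}=\frac{1-\eta}{k_T^2}\,(\e_g\!\cdot\bm k)\,k_\gamma-2I_3\,e_\gamma\,.
\end{equation}
The pole in $I_3$ is ultraviolet and is a divergence of the type found in Ref.~\cite{GHMS}. It is proportional to $\Gamma_G$ and is removed by the renormalization of the quark-gluon operator. When we add Eq.~\eqref{hard}, the scale $\mu$ cancels:
\begin{equation}
\delta\Gamma_L=\frac{1-\eta}{k_T^2}\,(\e_g\!\cdot\bm k)\,k_\gamma-\frac{\ell-\eta}{2}\,e_\gamma\,.
\end{equation}
The spin sum gives $\sum B_0^*B_\pm=-4Q\xb\,{\rm tr}[\Gamma_L^\dagger(\e_\pm\!\cdot\bm\gamma)\Gamma_T]$, with ${\rm tr}\,1=1$. For $\e_g=\e_+$ the traces are
\begin{align}
{\rm tr}\big[\delta\Gamma_L^\dagger(\e_\pm\!\cdot\bm\gamma)\Gamma_T\big]&=\frac{k_T}{\sqrt2M_T^2}\,\big\{\xb(1-\ell)\,,\;-\xh(1-\eta)\big\}\,,\nn\\
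{\rm tr}\big[\Gamma_L^\dagger(\e_\pm\!\cdot\bm\gamma)\,\delta\Gamma_T\big]&=\frac{k_T}{\sqrt2M_T^2}\,\big\{0\,,\;\eta\big\}\,,
\end{align}
where the two entries refer to the upper and lower sign. It follows that
\begin{equation}
\Im\sum B_0^*B_\pm=2\sqrt2\,\as\cC\,\frac{\xb\,Q\,k_T}{M_T^2}\,\big\{\xb(1-\ell)\,,\;-\eta-\xh(1-\eta)\big\}\,.
\end{equation}
Inserted into Eq.~\eqref{hel}, this is precisely Eq.~\eqref{lowg}.

The logarithm in the gluon channel is thereby explained. The incoming gluon enters the hard vertex with $\xi>1$, where $\Im H$ contains $\ln(Q^2/\mu^2)$. The ultraviolet logarithm of the Wilson-line cut converts this into $\ln(Q^2/M_T^2)$.

In the quark channel $m=0$, and $\delta\Gamma_T$ vanishes after the subtraction. The constant term of $\Gamma_L$ gives a scaleless integral. With $k_T^2I_1=-\frac12[1/\epsilon-\ln(k_T^2/\mu^2)]$ we find
\begin{equation}\label{collq}
\delta\Gamma_L^{\rm coll}=2(I_2-I_1)(\e_g\!\cdot\bm k)\,k_\gamma+(2I_3+k_T^2I_1)\,e_\gamma=-\frac12\Gamma_L+\frac12e_\gamma\,.
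\end{equation}
Ref.~\cite{GHMS} reported a divergence for a quark target as well. In the complete cut, however, the ultraviolet poles of the two terms of $\Gamma_L$ cancel, consistent with the absence of $\ln\mu$ from the quark entry of Eq.~\eqref{hard}. That entry cancels the last term of Eq.~\eqref{collq}. The whole effect is thus a constant phase of the longitudinal amplitude relative to the transverse one:
\begin{equation}\label{phase}
B_0\;\to\;\left(1-\frac{i\as C_A}{4}\right)B_0\,.
\end{equation}
At leading power a quark of negative helicity absorbs only $e_-$, and Eq.~\eqref{treeq} gives $\sum B_0^*B_-/\sqrt2=-4\xh Q/q_T$. Equation~\eqref{hel} then reproduces Eq.~\eqref{lowq1} for both asymmetries.

Equation~\eqref{phase} also resolves the other puzzle. In this region each $\sin\phi_h$ coefficient is $-\as C_A/4$ times the Born coefficient of $\cos\phi_h$. The kernel of the latter is $2C_F\xh^2/(1-\xh)$ with respect to the measure $d\xh/\xh$~\cite{BBDM}. With respect to $d\xh$ it becomes $2C_F\xh/(1-\xh)$, which happens to be the transversity splitting function. The contribution of $h_L$ and the Collins function, suggested as its origin in Ref.~\cite{Abele}, plays no role: all operators involved are chiral-even.

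Next we consider emission along the hadron direction, which occurs only for incoming quarks. Here both final partons belong to the same sector. The gluon has $0<\xi<1$, so that $H$ is real. The Wilson line now represents the incoming quark and cannot be cut together with the final partons. The only cut is therefore the $qg$ cut, and it involves the same $qg\to qg$ amplitude as in full QCD.

This cut acts on the tree-level matrix elements of the factorization formula. At every scattering angle, these equal the leading terms in $\hat s/Q^2$ of the full Born amplitudes. The only angle-dependent propagator of the Born amplitudes is $2p\cdot k_2=(1-\zh)Q^2/\xh$, in which the dependences on $\xh$ and on the angle separate. Each Born amplitude is thus a finite sum of functions of $\xh$ times functions of the angles, and the limit $\xh\to1$ commutes with the angular integration over the cut. Consequently, the TMD result equals the $\xh\to1$ limit of the collinear one, Eq.~\eqref{lowq2}.

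It remains to combine the two sectors, which carry the weights $d\xh/(1-\xh)$ and $d\zh/(1-\zh)$. For $\nu=xP^+$, the ratio $k_2^+/\nu$ equals $\xb/\xh$ in the first and $\zh^2q_T^2/[(1-\zh)Q^2]$ in the second. For $a\to0$ the regulated weights become
\begin{equation}
-\frac{\delta(1-\xh)}{a}+\frac{1}{(1-\xh)_+}\qquad\text{and}\qquad\delta(1-\zh)\left[\frac1a+\ln\frac{Q^2}{q_T^2}\right]+\frac{1}{(1-\zh)_+}\,.
\end{equation}
The poles cancel because $\kappa(1)=C_AC_F$ coincides with the endpoint value of Eq.~\eqref{lowq1}. The remainder is Eq.~\eqref{deltaexp}. This establishes the agreement of the two calculations in all channels.

As a by-product we obtain the large-$k_T$ tails of the T-odd distributions $f_L^\perp$ and $g^\perp$. In the formula of Ref.~\cite{BDGMMS}, $f_L^\perp$ contributes $2q_T\,x^2e_q^2f_L^\perp D^h/(Qz^2)$ to $F_{UL}^{\sin\phi_h}$, and $g^\perp$ enters $F_{LU}^{\sin\phi_h}$ in the same way. Omitting Eq.~\eqref{hard} from the above results, we find in the present scheme
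\begin{align}\label{tails}
xf_L^\perp&=\left(\frac{\as}{2\pi}\right)^2\!\int_x^1\!d\xh\left\{\frac{C_A-2C_F}{4M_T^2}\big[\xb(\ell_\mu-\eta)-1\big]\Delta f_g-\frac{C_AC_F}{2k_T^2}\,\Delta f_q\right\},\nn\\
xg^\perp&=-\left(\frac{\as}{2\pi}\right)^2\!\int_x^1\!d\xh\left\{\frac{C_A-2C_F}{4M_T^2}\big[\xb(\ell_\mu+\eta)+2\xh-1\big]f_g+\frac{C_AC_F}{2k_T^2}\,f_q\right\}.
\end{align}
Here $\ell_\mu=\ln(\mu^2/M_T^2)+2$, the distributions are evaluated at $x/\xh$, and the quark terms are present for light flavors only. The quark term of $g^\perp$ is related to a moment of the correlator of Ref.~\cite{ChenChen}. That work uses a different rapidity regulator, and we have not carried out the conversion.

\section{Size of the heavy-quark asymmetry}\label{sec:pheno}

For a tagged heavy quark, both the numerator and the denominator of the asymmetries come from photon-gluon fusion at lowest order. Equation~\eqref{born} gives the denominator:
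\begin{align}
C_{UU,T}&=\frac{4{\cal N}_g}{\Delta^2}\Big[(\xh^2+\xb^2)\,\beta^2s^2(2-\beta^2s^2)-2\xh\rho\beta^2s^2+1-\beta^4\Big]\,,\nn\\
C_{UU,L}&=\frac{16{\cal N}_g}{\Delta}\,\xh\xb\,\beta^2s^2\,.
\end{align}
At quark level, the observed kinematics fix $\xh$ and $\zh$. The analyzing power $A_{UL}^{\sin2\phi_h}$ is then $\Delta f_g/f_g$ at $x/\xh$, multiplied by
\begin{equation}
\hat A=\frac{\varepsilon\,C_{UL}^{\sin2\phi_h}}{C_{UU,T}+\varepsilon\,C_{UU,L}}\,.
\end{equation}

For a direct real photon and $\zh=1/2$, Eq.~\eqref{photo} leads to
\begin{equation}
\hat A=\varepsilon\,\as\,(C_A-2C_F)\,\frac{\beta\rho\,(3\beta L_\beta+\ln\rho)}{4\,(1+2\beta^2-2\beta^4)}\,.
\end{equation}
At $k_T=4m/3$, that is $\beta=4/5$, this equals $0.07\,\varepsilon\as$. For comparison, massless gluon fusion at $\zh=1/2$ and $\varepsilon=1$ reaches at most $(4\ln2-1)\,\as/36\simeq0.05\,\as$, at $\xh=1/2$, and gives zero for real photons.

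The mass-induced asymmetry is thus as large as the massless one. It occurs at low $Q^2$, where the rate is highest and the quark mass provides the hard scale. Predictions for the Electron-Ion Collider would in addition have to include hadronization and resolved photons, which we do not attempt here.

\section{Conclusions}\label{sec:conc}

We have completed the ${\cal O}(\as^2)$ T-odd structure functions of SIDIS with longitudinal polarization by including heavy-quark masses exactly. The result, Eq.~\eqref{main}, contains the known massless gluon coefficients as a limit. It predicts a $\sin2\phi_h$ asymmetry in heavy-quark photoproduction that is proportional to the gluon helicity distribution and has no massless counterpart.

We have also shown that TMD factorization at next-to-leading power reproduces the low-$q_T$ limit of $F_{UL}^{\sin\phi_h}$ and $F_{LU}^{\sin\phi_h}$ term by term. The agreement requires the imaginary part of the hard coefficient, and would fail with the tree-level TMD formula. The logarithm in the gluon channel reflects the scale dependence of this imaginary part. The apparent transversity kernel is the $\cos\phi_h$ kernel multiplied by a constant phase.

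Our comparison is made at the first non-vanishing order and with an analytic rapidity regulator, and it does not amount to a proof of factorization to all orders. The ${\cal O}(\as^3)$ corrections and the resummation of the low-$q_T$ logarithms remain open. For the latter, the matching established here provides the fixed-order starting point.

\appendix
\section{Appendix: Angular integrals}

Let $\bm\delta=\n-\n'$, $d=\n\cdot\bm\delta=1-\n\cdot\n'$ and $f=\e_+\!\cdot\n/\Delta$. We write $\bm U_a=fV\bm a$ for a constant vector $\bm a$. Using $V^2=1-\beta^2\n\n^T$, Eq.~\eqref{kernel} gives
\begin{align}
(1+\beta^2)V\bm a-KV'\bm a&=\beta^2\Big[\sqrt\rho\,\n(\bm\delta\cdot\bm a)-(1+V)\bm\delta\,(\n\cdot\bm a)+V\bm\delta\,(\bm\delta\cdot\bm a)+d\,\bm a\Big]\,,\nn\\
(1+\beta^2)\n-K\n'&=\sqrt\rho\,V\bm\delta\,.
\end{align}
We introduce the convergent averages
\begin{equation}
\bm r=\left\langle\frac{f'\bm\delta}{d}\right\rangle,\quad w=\left\langle\frac{f'\bm\delta\bm\delta^T}{d}\right\rangle,\quad \bm v=\left\langle\frac{\bm\delta}{\Delta'd}\right\rangle,\quad h_0=\left\langle\frac{1/\Delta-1/\Delta'}{d}\right\rangle,
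\end{equation}
and $h=\langle(f-f')/d\rangle=(\e_+\!\cdot\n)h_0+\e_+\!\cdot\bm v$. Since $\n\cdot\bm r=\langle f'\rangle=0$, Eq.~\eqref{Kdef} becomes
\begin{align}\label{KU}
\cK\bm U_a&=(1+\beta^2)\,h\,V\bm a+\beta^2\Big[\sqrt\rho\,\n(\bm r\cdot\bm a)-2\bm r(\n\cdot\bm a)+Vw\bm a\Big]\,,\nn\\
\cK\bm Z&=(1+\beta^2)\,h_0\,\n+\sqrt\rho\,V\bm v\,.
\end{align}

At $\phi_h=0$ we use the basis $\n=(s,0,c)$, $\e_\theta=(c,0,-s)$, $\e_y$. Reflection in $y$ implies
\begin{align}
\sqrt2\beta^2\bm r&=-J_2\,\e_\theta-iJ_1\,\e_y\,,&\bm v&=J_0\,\n-sJ_3\,\e_\theta\,,\nn\\
\beta^2w\,\n&=-J_4\,\e_+\,,&\sqrt2\beta^2w_{\theta y}&=iJ_5\,,
\end{align}
where
\begin{align}
J_0&=\left\langle\frac{1}{\Delta'}\right\rangle,&J_1&=\beta^2\left\langle\frac{n_y'^2}{\Delta'd}\right\rangle,&J_2&=\beta^2\left\langle\frac{n'_xn'_\theta}{\Delta'd}\right\rangle,\nn\\
sJ_3&=\left\langle\frac{n'_\theta}{\Delta'd}\right\rangle,&J_4&=\beta^2\left\langle\frac{n_y'^2}{\Delta'}\right\rangle,&J_5&=\beta^2\left\langle\frac{n_y'^2n'_\theta}{\Delta'd}\right\rangle.
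\end{align}
The remaining components $w_{\theta\theta}$ and $w_{yy}$ are real, and they drop out of the antisymmetric brackets.

To evaluate the $J_i$ we note that
\begin{equation}
sn'_x=1-cc'-d\,,\quad sn'_\theta=c-c'-cd\,,\quad s^2n_y'^2=2(1-cc')d-(c-c')^2-d^2\,.
\end{equation}
The azimuthal averages of $1/d$ and $d$ are $1/|c-c'|$ and $1-cc'$. With $\sigma={\rm sgn}(c-c')$ and $G=(1+\sigma c')/(1+\sigma c)$, azimuthal averaging therefore gives
\begin{align}
&\frac{n_y'^2}{d}\to G\,,\qquad\frac{n'_xn'_\theta}{d}\to\sigma G\,,\qquad\frac{n'_\theta}{d}\to\frac{\sigma-c}{s}\,,\nn\\
&\frac{n_y'^2n'_\theta}{d}\to\frac{(c-c')\,G-c\,(1-c'^2)/2}{s}\,.
\end{align}
The polar integrals
\begin{equation}
\int_{-1}^c\frac{dc'}{\Delta'}=\frac{L_\beta+L_z}{2\beta}\,,\qquad\int_{-1}^c\frac{c'\,dc'}{\Delta'}=-\frac{L_T}{2\beta^2}
\end{equation}
then yield Eq.~\eqref{Ji}. From $(\sigma-c')G=(\sigma-c)(1-c'^2)/s^2$ and $\beta^2(1-c'^2)+\rho=\Delta'$ we also obtain
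\begin{equation}
sJ_5=cJ_1-J_2-\rho J_3-cJ_4\,.
\end{equation}

Finally, we write $\bm a=a_n\n+a_\theta\e_\theta+ia_y\e_y$, and similarly for $\bm b$. The components are $(s,c,\pm1)/\sqrt2$ for $\e_\pm$ and $(c,-s,0)$ for $\e_z$. With $(ij)\equiv b_ia_j-a_ib_j$, Eq.~\eqref{KU} gives
\begin{align}
[\bm U_b,\bm U_a]=\frac{s}{2\Delta}\Big\{&(n\theta)\big[\beta^2cJ_4-(2+\rho)J_2\big]\nn\\
&+(ny)\big[(1+\rho)J_4-(2-\rho)J_1\big]+2\,(y\theta)\,J_5\Big\}\,,\nn\\
[\bm U_b,\bm Z]=\frac{\sqrt\rho}{\sqrt2\Delta}\Big\{&s\,b_n\big[J_4-2\beta^2J_0+(1+\beta^2)cJ_3\big]\nn\\
&+b_\theta\big[J_2-s^2J_3+cJ_4\big]-b_y\big[J_1+J_4\big]\Big\}\,.
\end{align}
The scalar integral $h_0$ has cancelled. Inserting the components gives Eqs.~\eqref{brackets} and \eqref{Ai}.

For the threshold check we expand Eq.~\eqref{born} in $\beta$. It consists of $P$ waves at ${\cal O}(1)$, with $F$ waves first appearing at ${\cal O}(\beta^2)$. The Born phase shifts of the Breit potential without annihilation term~\cite{LL} then determine $\cK$ independently of Eq.~\eqref{kernel}. Up to a common constant, its diagonal elements are $\beta^2(-2,-\frac12,\frac7{10})$ on the $^3P_{0,1,2}$ waves and the Coulomb value $\frac12+\frac13$ on $F$ waves. In addition, the tensor force maps a $^3P_2$ wave $M\n$, with $M$ symmetric and traceless, to $\frac{\beta^2}{12}[(\n\cdot M\n)\n-\frac25M\n]$. Evaluating the five brackets with these values gives Eq.~\eqref{thr} again.

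\end{document}
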